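# COMMON GENERALIZATION OF THE GORYACHEV–CHAPLYGIN AND KOVALEVSKAYA CASES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a seven-parameter integrable family with three degrees of freedom on the bundle of Poisson brackets containing $so(5)$, $e(4)$ and $so(4,1)$. Its additional integrals have degrees three and four. The Goryachev–Chaplygin case with gyrostatic, singular and Sokolov terms is one of its invariant subsystems, and the Kovalevskaya–Chaplygin–Goryachev–Yehia case is another. The integrals come from an $\mathbf L$–$\mathbf A$ pair. Using its quaternion form, we also find all integrable cases in a natural class of heavy tops of arbitrary dimension.

MSC: 37J35, 70E17, 70E45

A. V. Borisov and I. S. Mamaev [1] extended the Goryachev–Chaplygin case to a six-parameter family with two degrees of freedom on a bundle of brackets. Here we show that this whole family, together with the six-parameter Kovalevskaya family, lies inside a single integrable system on the three-dimensional sphere. The new degree of freedom is not cyclic. The results are stated in Sections 3–5, and the main proofs occupy Sections 6–9.

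**1.** We start from two families on $e(3)$, both integrable for $(\mathbf M,\boldsymbol\gamma)=0$, $\boldsymbol\gamma^2=1$. The first has a cubic integral:

$$
\begin{aligned}
H={}&\tfrac12\Bigl(M_1^2+M_2^2+4M_3^2+\frac{\varepsilon}{\gamma_3^2}\Bigr)+\lambda M_3+\mu_1\gamma_1+\mu_2\gamma_2\\
&+a_1(2M_3\gamma_1-M_1\gamma_3)+a_2(2M_3\gamma_2-M_2\gamma_3).
\end{aligned}\tag{1}
$$

The singular term is due to D. N. Goryachev [2], the gyrostatic term to L. N. Sretensky [3], and their combination to I. V. Komarov and V. B. Kuznetsov [4]. V. V. Sokolov and A. V. Tsiganov [5] added the cross terms. The form (1) and its extension to the bundle are given in [1]. That paper also contains a quaternion case with three degrees of freedom, which reduces to (1) by a linear integral.

The second family has a quartic integral:

$$
H=M_1^2+M_2^2+2M_3^2+\frac{\varepsilon}{\gamma_3^2}+\lambda M_3+c_1\gamma_1+c_2\gamma_2+c_3(\gamma_1^2-\gamma_2^2)+2c_4\gamma_1\gamma_2. \tag{2}
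$$

It combines results of S. V. Kovalevskaya, S. A. Chaplygin, D. N. Goryachev and H. M. Yehia; see [6] for the history.

The two problems are known to be related. A Lax matrix of the Goryachev–Chaplygin top is a submatrix of one for the Kovalevskaya top [7], and the two gyrostats share separating variables [8]. The later systems with a cubic integral found in [9–11] have two degrees of freedom. Multidimensional analogues are known for the Euler, Lagrange and Kovalevskaya cases [12, 13]. To our knowledge, no integrable system containing both (1) and (2) has been described.

**2.** For a skew-symmetric $n\times n$ matrix $M$ and $\gamma\in\mathbb R^n$, take the bundle of brackets

$$
\begin{gathered}
\{M_{ij},M_{kl}\}=\delta_{ik}M_{jl}+\delta_{jl}M_{ik}-\delta_{il}M_{jk}-\delta_{jk}M_{il},\\
\{\gamma_k,M_{ij}\}=\delta_{jk}\gamma_i-\delta_{ik}\gamma_j,\qquad \{\gamma_i,\gamma_j\}=xM_{ij}.
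\end{gathered}\tag{3}
$$

It gives $so(n+1)$, $e(n)$ and $so(n,1)$ for $x>0$, $x=0$ and $x<0$ respectively. For $n=3$ it is the bundle of [1], up to an overall sign. The zero level of the area integral becomes

$$
\gamma_iM_{jk}+\gamma_jM_{ki}+\gamma_kM_{ij}=0,\qquad \gamma\ne0. \tag{4}
$$

Equivalently, $M_{ij}=\gamma_ip_j-\gamma_jp_i$ for some vector $p$. For $x=0$ and $|\gamma|=1$ this is $T^*S^{n-1}$, obtained from the canonical variables $\{\gamma_i,p_j\}=\delta_{ij}$ by reduction with respect to $|\gamma|^2$.

The substitution $\gamma\to\gamma/|\gamma|$ used in [1] works in every dimension. Indeed, the set (4) is rotation invariant, and the bracket of $\gamma_l$ with its left side is $x(M_{li}M_{jk}+M_{lj}M_{ki}+M_{lk}M_{ij})$, which vanishes on it. So (4) is a Poisson submanifold. The matrix of brackets of the components of $\gamma/|\gamma|$ is $x|\gamma|^{-2}\Pi M\Pi=0$, where $\Pi$ is the projection onto $\gamma^\perp$.

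Hence $(M,\gamma)\mapsto(M,\gamma/|\gamma|)$ is a Poisson map from (4) to $T^*S^{n-1}$. It is a local diffeomorphism on each level of the Casimir function $|\gamma|^2+x\sum_{i<j}M_{ij}^2$. Every integrable system on $T^*S^{n-1}$ thus gives one on the whole bundle, and from now on we put $x=0$, $|\gamma|=1$.

**3.** Let $n=4$ and write

$$
z=\gamma_1+i\gamma_2,\quad L=M_{12},\quad P=M_{13}+iM_{23},\quad Q=M_{14}+iM_{24},\quad N=M_{34},\quad \sigma_j=\frac{\varepsilon_j}{\gamma_j^2}.
$$

For real $\lambda,\varepsilon_3,\varepsilon_4$ and complex $\mu=\mu_1+i\mu_2$, $a=a_1+ia_2$, consider the Hamiltonian

$$
\begin{aligned}
H={}&\tfrac12\bigl(4L^2+2|P|^2+|Q|^2+N^2\bigr)+\tfrac12\bigl((2-\gamma_4^2)\sigma_3+\sigma_4\bigr)\\
&+\lambda L+\operatorname{Re}(\bar\mu z)+\operatorname{Re}\bigl(\bar a(2Lz+i\gamma_3P+i\gamma_4Q)\bigr).
\end{aligned}\tag{5}
$$

Its integrals are generated by the following polynomial in a real variable $u$:

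$$
T(u)=\bigl((u-\lambda)^2-2(L+\operatorname{Re}\bar az)(u-\lambda)-K_1\bigr)(u^2+2Lu-K_2)-2\operatorname{Re}(\bar mw)-|m|^2\gamma_3^2, \tag{6}
$$

where

$$
\begin{gathered}
m=\mu-au,\qquad K_1=|P-ia\gamma_3|^2+(1-\gamma_4^2)\sigma_3,\qquad K_2=|P|^2+|Q|^2+N^2+\sigma_3+\sigma_4,\\
w=(u-\lambda)(uz-i\gamma_3P-i\gamma_4Q-a)+(P-ia\gamma_3)(iu\gamma_3+\gamma_4N-\bar zP)-\sigma_3z.
\end{gathered}
$$

Expanding (6), we define $F_3$ and $F_4$ by

$$
T(u)=u^4-2\lambda u^3-(2H-\lambda^2+2|a|^2)u^2+2F_3u+F_4-|\mu|^2.
$$

Our main result is the following.

**(A)** *For all values of the seven real parameters, the functions $H,F_3,F_4$ are independent and in involution on $T^*S^3$. Their degrees in the momenta are $2,3,4$. After the substitution $\gamma\to\gamma/|\gamma|$, system (5) is Liouville integrable on the set (4) for every bracket (3).*

For the heavy top, that is, for $\lambda=a=\varepsilon_3=\varepsilon_4=0$ and real $\mu$, the formulas become

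$$
\begin{aligned}
H&=\tfrac12\bigl(4M_{12}^2+2M_{13}^2+2M_{23}^2+M_{14}^2+M_{24}^2+M_{34}^2\bigr)+\mu\gamma_1,\\
F_3&=M_{12}(M_{14}^2+M_{24}^2+M_{34}^2)-\mu\gamma_4M_{24},\\
F_4&=|P^2+\mu z|^2+|PQ|^2+|NP-\mu\gamma_4|^2.
\end{aligned}\tag{7}
$$

This top has no cyclic coordinate. More precisely:

**(B)** *For $\mu\neq0$, every smooth integral of (7) that is a polynomial of degree at most two in the momenta has the form $c_1H+c_0$.*

**4.** If $\varepsilon_j=0$, where $j=3$ or $4$, then (5) is regular at $\gamma_j=0$ and is preserved by the reflection of the $j$th axis. The fixed set of this reflection is an invariant submanifold $T^*S^2$.

*For $\varepsilon_3=0$, the invariant relations $\gamma_3=P=N=0$ give the whole family (1).* Indeed, put $(M_1,M_2,M_3)=(M_{24},-M_{14},M_{12})$ and rename $\gamma_4,\varepsilon_4$ as $\gamma_3,\varepsilon$. Then (5) coincides with (1). The polynomial $T$ becomes divisible by $u-\lambda$. Up to an additive constant, the value of the quotient at $u=0$ is twice the known cubic integral

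$$
\Bigl(M_3+a_1\gamma_1+a_2\gamma_2+\frac\lambda2\Bigr)\Bigl(M_1^2+M_2^2+\frac{\varepsilon}{\gamma_3^2}\Bigr)-(\mu_1M_1+\mu_2M_2)\gamma_3.
$$

*For $\varepsilon_4=0$, the invariant relations $\gamma_4=Q=N=0$ give the whole family (2).* Indeed, the canonical shift of $p_1+ip_2$ by $ia/2$ produces the momenta $\hat P=P-\frac i2a\gamma_3$ and $\hat L=L+\frac12\operatorname{Re}\bar az$. In these variables

$$
H=|\hat P|^2+2\hat L^2+\sigma_3+\lambda\hat L+\operatorname{Re}\bigl((\bar\mu-\tfrac12\lambda\bar a)z\bigr)-\tfrac14\operatorname{Re}(\bar a^2z^2)-\tfrac14|a|^2,
$$

and the coefficients of $z$ and $z^2$ are arbitrary complex numbers.

**5.** The top (7) belongs to the class

$$
H=\frac12\sum_{1\le j<k\le n}b_kM_{jk}^2+\mu\gamma_1,\qquad b_2,\dots,b_n>0,\quad \mu\ne0. \tag{8}
$$

For $n=3$ this is a symmetric body with its center of mass in the equatorial plane. For larger $n$ it is a generalized rigid body: as in [12], the inertia operator need not come from a mass distribution.

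**(C)** *Let $n\ge3$. If $b_j/b_k\in\{1,2,4\}$ for all $2\le j<k\le n$, then system (8) on $T^*S^{n-1}$ has $n-1$ independent polynomial integrals in involution. Otherwise it has no complete involutive set of meromorphic integrals on the complexified phase space.*

For $n=3$ the negative part goes back to S. L. Ziglin [14]; see also [15]. If only the ratios $1$ and $2$ occur, (8) is a one-field case of the multidimensional Kovalevskaya top of [12]. Statement (C) shows that three distinct coefficients can occur and four cannot. In particular, the progression $1,2,4$ in (7) has no integrable continuation in this class.

**6. Lax representation.** The matrices below are modelled on the Lax pairs for symmetric pairs in [12] and on the $su(2,1)$ pair in [1]. The use of a matrix pencil for the cross terms follows Sokolov and Tsiganov [5]. Singular terms enter through the standard $sl(2)$ triples $(\gamma_j^2,\ \gamma_jp_j,\ p_j^2+\sigma_j)$, whose brackets do not depend on $\varepsilon_j$; compare [16].

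Put

$$
J=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\quad
\xi=\begin{pmatrix}z\\ p_1+ip_2\end{pmatrix},\quad
\xi_j=\begin{pmatrix}\gamma_j\\ p_j\end{pmatrix},\quad
e=\begin{pmatrix}0\\ i\end{pmatrix},\quad \eta=\xi+ae.
$$

Write $v^\dagger=v^*J$ for columns and $C^\dagger=JC^*J$ for matrices, where $*$ is Hermitian conjugation. Then

$$
\begin{gathered}
\xi^\dagger\xi=2L,\quad \xi_3^\dagger\xi=iP,\quad \xi_4^\dagger\xi=iQ,\quad \xi_4^\dagger\xi_3=iN,\\
e^\dagger\xi=z,\quad e^\dagger\xi_j=\gamma_j,\quad e^\dagger e=\xi_j^\dagger\xi_j=0.
\end{gathered}\tag{9}
$$

Identifying scalars with scalar matrices, introduce

$$
\begin{gathered}
E=ee^\dagger,\qquad R=\eta e^\dagger,\qquad S_j=\xi_j\xi_j^\dagger+\sigma_jE\quad(j=3,4),\\
X=\lambda+S_3+\eta\eta^\dagger,\qquad Y=S_3+S_4+\xi\xi^\dagger.
\end{gathered}
$$

We have $\operatorname{tr}S_j=0$, $\det S_j=-\varepsilon_j$, $e^\dagger Ye=|\gamma|^2$ and $e^\dagger Y\xi=2Lz+i\gamma_3P+i\gamma_4Q$. By (9), the function

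$$
\mathcal H=\tfrac12\operatorname{tr}XY+\operatorname{Re}(\bar\mu z)
$$

depends only on $M,\gamma$ and equals $H+\frac12(|a|^2-\varepsilon_4)$ for $|\gamma|=1$. We may therefore work with its flow in the variables $\gamma,p$.

For a constant matrix $C=C^\dagger$, the Hamiltonian $\frac12\operatorname{tr}(C\xi\xi^\dagger)$ generates $\dot\xi=iC\xi$, and $\frac12\operatorname{tr}(CS_j)$ generates $\dot S_j=i[C,S_j]$. Hence the flow of $\mathcal H$ is

$$
\dot S_3=i[X+Y,S_3],\qquad \dot S_4=i[X,S_4],\qquad \dot\xi=\dot\eta=i(X\xi+Y\eta+\mu e). \tag{10}
$$

Substituting $\xi=\eta-ae$, we obtain

$$
\begin{aligned}
-i\dot X&=[Y,X]+(\mu-aX)R^\dagger-R(\bar\mu-\bar aX),\\
-i\dot R&=(X+Y)R+(\mu-aX)E,\\
-i\dot Y&=R^\dagger(\mu+aY)-(\bar\mu+\bar aY)R+(a\bar\mu-\bar a\mu)E.
\end{aligned}\tag{11}
$$

In the last line the commutators cancel because $[X,Y]+[Y,S_3+\eta\eta^\dagger]=0$.

For real $u$ and $\zeta\neq0$, define the $4\times4$ matrices

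$$
\mathbf L=\begin{pmatrix}u-X&-\zeta R-m/\zeta\\ -\zeta R^\dagger-\bar m/\zeta&u+Y-\zeta^2E\end{pmatrix},\qquad
\mathbf A=\begin{pmatrix}X+Y+\bar aR&m/\zeta\\ \bar m/\zeta+\zeta\bar aE&aR^\dagger\end{pmatrix}.
$$

The operation $\dagger$ extends to them with $\operatorname{diag}(J,J)$ in place of $J$. *Equations (11) imply*

$$
\dot{\mathbf L}=i(\mathbf A\mathbf L-\mathbf L\mathbf A^\dagger). \tag{12}
$$

Indeed, in $\mathbf A\mathbf L-\mathbf L\mathbf A^\dagger$ the terms with $\zeta^{-2}$, $\zeta^{-1}$ and $\zeta^2$ cancel. The blocks $(1,1)$, $(1,2)$ and $(2,2)$ are then

$$
\begin{gathered}
{}[X,Y]+\bar aR(u-X)-a(u-X)R^\dagger+\bar mR-mR^\dagger,\\
-\zeta\bigl((X+Y)R+mE+a(u-X)E\bigr),\\
aR^\dagger(u+Y)-\bar a(u+Y)R+mR^\dagger-\bar mR+(a\bar m-\bar am)E.
\end{gathered}
$$

Since $m+au=\mu$, they equal $i\dot X$, $i\zeta\dot R$ and $-i\dot Y$, as required. The block $(2,1)$ follows from $\mathbf L^\dagger=\mathbf L$.

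As $\operatorname{tr}\mathbf A=\operatorname{tr}\mathbf A^\dagger$, equation (12) shows that $\det\mathbf L$ is conserved. To compute it, write $\mathbf L=\mathbf L_0-vv^\dagger$, where

$$
\mathbf L_0=\begin{pmatrix}U&-m/\zeta\\-\bar m/\zeta&V\end{pmatrix},\qquad v=\begin{pmatrix}\eta\\ \zeta e\end{pmatrix},\qquad U=u-\lambda-S_3,\qquad V=u+Y.
$$

Let $\tau=|m|^2/\zeta^2$, and let a tilde denote the adjugate matrix. Then $\det\mathbf L_0=\det(UV-\tau)$ and

$$
\widetilde{\mathbf L}_0=\begin{pmatrix}\tilde U\det V-\tau V&\frac m\zeta(\tilde U\tilde V-\tau)\\ \frac{\bar m}\zeta(\tilde V\tilde U-\tau)&\tilde V\det U-\tau U\end{pmatrix}.
$$

Here $\tilde U=u-\lambda+S_3$ and $\tilde V=u+2L-Y$. From (9) and the identity $z\bar P-\bar zP=2iL\gamma_3$ we find

$$
\begin{gathered}
e^\dagger\tilde V\eta=uz-i\gamma_3P-i\gamma_4Q-a,\qquad e^\dagger\tilde V\xi_3=u\gamma_3+i\bar zP-i\gamma_4N,\\
e^\dagger\tilde Ve=-1,\qquad e^\dagger Ue=-\gamma_3^2,\qquad S_3\eta=i(P-ia\gamma_3)\xi_3+\sigma_3ze.
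\end{gathered}
$$

Thus $e^\dagger\tilde V\tilde U\eta=w$. Moreover, the two quadratic factors in (6) are $\det(u-X)=\det U-\eta^\dagger\tilde U\eta$ and $\det V$. Finally,

$$
\operatorname{tr}\bigl((u-X)V\bigr)-2\operatorname{Re}(\bar mz)=2(u^2-\lambda u-\mathcal H).
$$

The formula $\det\mathbf L=\det\mathbf L_0-v^\dagger\widetilde{\mathbf L}_0v$ now gives

$$
\det\mathbf L=\tau^2-2\tau(u^2-\lambda u-\mathcal H)+T(u)+\zeta^2\bigl((u-\lambda)^2-\varepsilon_3\bigr). \tag{13}
$$

Therefore $F_3$ and $F_4$ are integrals of (5).

**7. Involution and independence.** For use in the next section we allow a third singular term $\sigma_2=\varepsilon_2/\gamma_2^2$, and we put $\sigma_1=0$. Define

$$
G_j^2=\sum_{k\le j}\gamma_k^2\,\sum_{k\le j}(p_k^2+\sigma_k)-\Bigl(\sum_{k\le j}\gamma_kp_k\Bigr)^2,\qquad H_0=G_2^2+\tfrac12G_3^2+\tfrac12G_4^2. \tag{14}
$$

For $\varepsilon_2=0$ we have $G_2=|L|$, and $H_0$ is (5) with $\lambda=\mu=a=0$. In spherical coordinates

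$$
G_j^2=p_{\theta_j}^2+\frac{G_{j-1}^2}{\sin^2\theta_j}+\frac{\varepsilon_j}{\cos^2\theta_j},\qquad G_1=0.
$$

For $\varepsilon_2\ge0$ and $\varepsilon_3,\varepsilon_4>0$ the action variables are therefore

$$
G_2-\sqrt{\varepsilon_2},\qquad \tfrac12(G_3-G_2-\sqrt{\varepsilon_3}),\qquad \tfrac12(G_4-G_3-\sqrt{\varepsilon_4}).
$$

The Hessian of $H_0$ in these variables is positive definite.

By Kolmogorov's theorem [17], every sufficiently small analytic perturbation of such a Hamiltonian has invariant Lagrangian tori, each with a dense trajectory, that fill a set of positive measure. Any two integrals are constant on such a torus. Their Hamiltonian vector fields are then tangent to it, so their bracket vanishes there. By analyticity it vanishes on an open set.

It follows that $\{F_3,F_4\}=0$ on an open set whenever $\varepsilon_3,\varepsilon_4>0$ and $\lambda,\mu,a$ are small. This bracket is rational in the phase variables and polynomial in the parameters. Hence it vanishes identically, for all parameter values.

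The parts of highest degree in the momenta of the coefficients of $T$ form the polynomial

$$
T_0(u)=\bigl((u-L)^2-G_3^2\bigr)\bigl((u+L)^2-G_4^2\bigr), \tag{15}
$$

taken at $\varepsilon_j=0$. Its roots $L\pm G_3$, $-L\pm G_4$ determine the independent functions $L,G_3,G_4$ up to finitely many choices. So the leading parts of $H,F_3,F_4$ are independent, and so are the functions themselves. Together with Section 2, this proves (A).

We turn to (B), where $\varepsilon_j=0$. The actions are now $L$, $G_3-|L|$, $G_4-G_3$, so $H_0$ is again nondegenerate. The even and odd parts of an integral with respect to the momenta are conserved separately. The leading part of each commutes with $H_0$ and is therefore constant on its Liouville tori.

Each of these tori meets the fiber over $\gamma=(1,0,0,0)$ at four points $(p_2,\pm p_3,\pm p_4)$, where

$$
L=p_2,\qquad G_3^2=p_2^2+p_3^2,\qquad G_4^2=p_2^2+p_3^2+p_4^2.
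$$

Thus the leading part is a polynomial in $L,G_3^2,G_4^2$. In particular, the odd part of an integral of degree at most two is $cL$, which is conserved only for $c=0$.

The even part is $\frac12\sum_{j<k}d_kM_{jk}^2+f(\gamma)$ with constant $d_k$. Restrict it to the pendulum motions in the plane $(\gamma_1,\gamma_k)$. On that great circle $f=(d_k/b_k)\mu\gamma_1+\mathrm{const}$, where $(b_2,b_3,b_4)=(4,2,1)$. All three circles pass through the points $\gamma_1=\pm1$, so $d_k/b_k$ does not depend on $k$. After subtracting a multiple of $H$, we are left with an integral depending only on $\gamma$, which is constant. This proves (B).

**8. Quaternion form and arbitrary dimension.** Let $\lambda=a=0$ and let $\mu$ be real. Replace $z$ by a quaternion with real part $\gamma_1$, and put $\xi=(z,y)^{\mathsf T}$, where the quaternion $y$ is the conjugate momentum. Represent quaternions by complex $2\times2$ matrices, and multiply the entries of $J,e,S_j$ by the unit $2\times2$ matrix. The scalar $i$ commutes with all these matrices.

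Call $(|\operatorname{Im}z|^2,\ (\operatorname{Im}z,\operatorname{Im}y),\ |\operatorname{Im}y|^2)$ the second triple. It takes the place of $(\gamma_2^2,\gamma_2p_2,p_2^2+\sigma_2)$ in (14). Then

$$
X=X_0+iq,\qquad Y=Y_0+iq,\qquad q=\operatorname{Im}(z\bar y),\qquad |q|=G_2.
$$

Here $X_0,Y_0$ have scalar entries and eigenvalues $\pm G_3$, $\pm G_4$. They commute with $iq$, whose eigenvalues are $\pm G_2$. Since $Y_0-X_0=S_4$, we get $\frac14\operatorname{tr}XY=H_0-\frac12\varepsilon_4$.

*The flow of $H_0+\mu\gamma_1$ is again given by (10).* Indeed, let $C=WJ$ with a constant Hermitian quaternion matrix $W$. The gradient of $\frac14\operatorname{tr}(C\xi\xi^\dagger)$ is $JWJ\xi$, and $iJ$ is the standard symplectic matrix. So this function generates $\dot\xi=iC\xi$. The imaginary part of $W$ contributes to $C$ a term of the form $iq'$, with $q'$ an imaginary quaternion. This term commutes with $S_j$ and drops out of $\operatorname{tr}(CS_j)$. So $\frac14\operatorname{tr}(CS_j)$ generates $\dot S_j=i[C,S_j]$.

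The derivation of (11) and (12) from (10) did not use the size of the blocks. Hence (12) holds, now with $\mathbf A^\dagger=\mathbf A$, and the determinant of the $8\times8$ matrix $\mathbf L$ is conserved. Let $\Phi_4,\Phi_6$ be its coefficients at $\zeta^0u^4$ and $\zeta^0u^2$. They are real because $\mathbf L^\dagger=\mathbf L$.

At $\mu=0$ the coefficient of $\zeta^0$ is $\det(u-X)\det(u+Y)=T_0(u)T_0(-u)$, with $G_2$ in place of $L$ in (15). Writing $T_0=u^4-2H_0u^2+f_3u+f_4$, we obtain

$$
\Phi_4|_{\mu=0}=4H_0^2+2f_4,\qquad \Phi_6|_{\mu=0}=-4H_0f_4-f_3^2. \tag{16}
$$

Both the shift $p\to p+c\gamma$ and conjugation of $z,y$ by a unit quaternion act on $\mathbf L$ by similarity. Therefore $\Phi_4,\Phi_6$ commute with $|\gamma|^2$ and are polynomials in $\gamma_1,p_1$ and the entries of the three triples. The argument of Section 7 with $\varepsilon_2>0$ gives $\{\Phi_4,\Phi_6\}=0$ for $|\gamma|=1$. Since the $\varepsilon_j$ are free, all these commutation relations are polynomial identities in $\gamma_1,p_1$ and the triples. They hold for every realization of the triples.

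Now let the coefficients in (8) satisfy the condition of (C). Multiplying $H$ by a constant, we may assume $b_2=4$. Then the $b_k$ do not increase and take values in $\{4,2,1\}$. Divide the indices $2,\dots,n$ into three groups according to these values, and realize the triples as

$$
\Bigl(\sum\gamma_k^2,\ \sum\gamma_kp_k,\ \sum p_k^2\Bigr),
$$

with sums over the groups. An empty group gives the zero triple. Then $H_0+\mu\gamma_1$ is the Hamiltonian (8), and $\Phi_4,\Phi_6$ are its commuting polynomial integrals.

For a group of $r$ indices, add the $r-1$ sums $\sum M_{jk}^2$ taken over its first $2,3,\dots,r$ indices. These sums commute with each other, with $\gamma_1,p_1$, and with the triples. If $\kappa$ groups are nonempty, there are $n-1-\kappa$ such sums. Together with the $\kappa$ corresponding functions $G_j^2$, they are the separation constants of polyspherical coordinates and are independent.

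By (15) and (16), at $\mu=0$ the functions $H,\Phi_4,\Phi_6$ determine the $G_j$ up to finitely many choices. So $\kappa$ of them, including $H$, complete the sums to $n-1$ independent functions. Independence persists for small $\mu$, and any $\mu$ is reduced to a small one by rescaling the momenta. This proves the first half of (C).

**9. Nonintegrability in the remaining cases.** We follow Ziglin's monodromy method [14] and use the theorem of J. J. Morales-Ruiz and J.-P. Ramis [18]. It states that for a Hamiltonian system with a complete involutive set of meromorphic integrals, the Galois group of the variational equations along any nonconstant solution has an abelian identity component. The same then holds for the Zariski closure of the monodromy group of any subsystem of these equations.

Suppose that (8) is integrable, and fix $2\le j<k\le n$. The motions in the coordinates $(\gamma_1,\gamma_j,\gamma_k)$ form an invariant submanifold. After rescaling and renaming, its equations are

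$$
\begin{gathered}
\dot M_1=(b-1)M_2M_3,\qquad \dot M_2=(1-b)M_1M_3+\gamma_3,\qquad \dot M_3=-\gamma_2,\\
\dot{\boldsymbol\gamma}=\boldsymbol\gamma\times(M_1,M_2,bM_3),\qquad (\mathbf M,\boldsymbol\gamma)=0,\qquad b=b_j/b_k.
\end{gathered}\tag{17}
$$

We assume $b\ne1,4$ and show that $b=2$.

System (17) has two families of pendulum solutions:

$$
\text{(I)}\ \ M_1=M_2=\gamma_3=0,\qquad\qquad \text{(II)}\ \ M_1=M_3=\gamma_2=0.
$$

For an energy $h\in(-1,1)$, each phase curve is an unramified double cover of the once-punctured torus $\dot\gamma_1^2=\mathrm{const}\cdot(1-\gamma_1^2)(h-\gamma_1)$. The deck transformation is a reflection that preserves $H$ and fixes the normal canonical pair. So the normal variational equations descend to this torus, and the identity component of the closure of their monodromy group is unchanged.

Let $g_1,g_2\in SL(2,\mathbb C)$ be the monodromy matrices along the real cycle and a complementary cycle. Their commutator is the monodromy around the puncture, which is a pole of the solution. We place the pole at $t=0$ and write the eigenvalues of the commutator as $\exp(\pm2\pi i\nu)$.

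In case (I) the normal equation is $\ddot\gamma_3=(\gamma_1-M_3^2)\gamma_3$, with $M_3^2=2(h-\gamma_1)/b$ and $\gamma_1\sim2/(bt^2)$. Its exponents are $1+2/b$ and $-2/b$. Thus

$$
\nu_{\rm I}=2/b. \tag{18}
$$

In case (II) we have $M_2\sim2i/t$, $\gamma_1\sim2/t^2$, $\gamma_3\sim-2i/t^2$. In the variables $M_1$, $M_3$, $\chi=t\gamma_2$ the linearized equations are Fuchsian, with leading part

$$
t\dot M_1=2i(b-1)M_3,\qquad t\dot M_3=-\chi,\qquad t\dot\chi=\chi-2iM_1-2bM_3.
$$

The characteristic polynomial is $(s-2)\bigl(s^2+s-2(b-1)\bigr)$. The normal equations are the restriction to the zero level of the linearized area integral, and the monodromy is trivial on the one-dimensional quotient. Thus

$$
\nu_{\rm II}(\nu_{\rm II}+1)=2(b-1). \tag{19}
$$

In both cases $\nu$ does not depend on $h$.

On the other hand, *$\operatorname{tr}g_1^2$ depends on $h$.* Indeed, near the equilibrium $\gamma_1=-1$ use the coordinates $\gamma_2,\gamma_3$ and their conjugate momenta. With $\varrho=\gamma_2^2+\gamma_3^2$, up to terms of order six,

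$$
H+1=\tfrac12(1-\varrho)(bp_2^2+p_3^2)+\tfrac12(\gamma_2p_3-\gamma_3p_2)^2+\tfrac12\varrho+\tfrac18\varrho^2.
$$

This function is even in each canonical pair, so for $b\ne1$ it has no resonant terms of order four. Averaging gives the Birkhoff normal form

$$
\sqrt b\,I_1+I_2-\frac{b}{16}I_1^2-\frac1{16}I_2^2+\frac{2-b}{4\sqrt b}I_1I_2.
$$

Put $\delta=h+1$. On the families $I_2=0$ and $I_1=0$ respectively, the ratio of the normal frequency to the pendulum frequency is, up to $O(\delta^2)$,

$$
\rho=b^{\mp1/2}\Bigl(1+\frac{4-b}{8b}\,\delta\Bigr).
$$

The matrix $g_1^2$ corresponds to one full oscillation. It is therefore conjugate to a matrix that differs from the rotation through $2\pi\rho$ by $O(\delta^2)$. If $2\rho|_{\delta=0}$ is not an integer, its trace has a nonzero term linear in $\delta$, because $b\ne4$. Otherwise, for a suitable sign, $2\mp\operatorname{tr}g_1^2=\det(g_1^2\mp1)$ has a nonzero term of order $\delta^2$. In either case the trace is not constant.

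We can now choose $h$ so that the eigenvalues of $g_1$ are not roots of unity and $\operatorname{tr}g_1^2\ne2\cos2\pi\nu$. The powers of $g_1$ are then Zariski dense in a maximal torus of $SL(2,\mathbb C)$. The identity component is abelian, so it coincides with this torus, and $g_2$ normalizes it. Hence $g_1g_2g_1^{-1}g_2^{-1}$ equals $1$ or $g_1^2$. The second possibility is excluded by the trace, so $\nu$ is an integer.

This applies to both families. By (19), $b$ is a positive integer, and by (18) it divides $2$. Since $b\ne1$, we get $b=2$. This completes the proof of (C).

*Remark.* Like the classical Goryachev–Chaplygin case, the integrability results concern the level (4). We have not constructed separating variables for the full system (5).

## References

1. A. V. Borisov, I. S. Mamaev. Generalization of the Goryachev–Chaplygin case. *Regul. Chaotic Dyn.* 7 (2002), 21–30.
2. D. N. Goryachev. New cases of rigid body motion around a fixed point. *Warsaw Univ. Proc.* 3 (1915), 1–11.
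3. L. N. Sretensky. On some cases of integration of the gyrostat motion equations. *Dokl. Akad. Nauk SSSR* 149 (1963), 292–294.
4. I. V. Komarov, V. B. Kuznetsov. Generalization of the Goryachev–Chaplygin gyrostat in quantum mechanics. *Zap. Nauchn. Sem. LOMI* 164 (1987), 134–141.
5. V. V. Sokolov, A. V. Tsiganov. On the Lax pairs for the generalized Kowalewski and Goryachev–Chaplygin tops. arXiv:nlin/0111035.
6. P. E. Ryabov, S. S. Nikolaenko. The discriminant surface of the integrable Kovalevskaya–Goryachev–Chaplygin–Yehia case in rigid body dynamics. arXiv:2612.07849.
7. A. I. Bobenko, V. B. Kuznetsov. Lax representation and new formulae for the Goryachev–Chaplygin top. *J. Phys. A* 21 (1988), 1999.
8. V. B. Kuznetsov. Simultaneous separation for the Kowalevski and Goryachev–Chaplygin gyrostats. arXiv:nlin/0201004.
9. H. R. Dullin, V. S. Matveev. A new integrable system on the sphere. arXiv:math/0406209.
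10. A. V. Tsiganov. On a family of integrable systems on $S^2$ with a cubic integral of motion. arXiv:nlin/0410014.
11. G. Valent. On a class of integrable systems with a cubic first integral. *Comm. Math. Phys.* 299 (2010), 631–649.
12. A. I. Bobenko, A. G. Reyman, M. A. Semenov-Tian-Shansky. The Kowalewski top 99 years later: a Lax pair, generalizations and explicit solutions. *Comm. Math. Phys.* 122 (1989), 321–354.
13. V. Dragović, B. Gajić, B. Jovanović. Heavy rigid body with a gyroscope in $\mathbb R^n$. arXiv:2601.03965.
14. S. L. Ziglin. Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, II. *Funct. Anal. Appl.* 16 (1982), 181–189; 17 (1983), 6–17.
15. A. J. Maciejewski, M. Przybylska. Differential Galois approach to the non-integrability of the heavy top problem. *Ann. Fac. Sci. Toulouse* 14 (2005), 123–160.
16. V. B. Kuznetsov. Quadrics on real Riemannian spaces of constant curvature: separation of variables and connection with Gaudin magnet. *J. Math. Phys.* 33 (1992), 3240–3254.
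17. V. I. Arnold, V. V. Kozlov, A. I. Neishtadt. *Mathematical Aspects of Classical and Celestial Mechanics.* 3rd ed., Springer, 2006, Chapter 6.
18. J. J. Morales-Ruiz, J.-P. Ramis. Galoisian obstructions to integrability of Hamiltonian systems. *Methods Appl. Anal.* 8 (2001), 33–96.
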